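\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb, hyperref}

\newcommand{\morph}[2]{$#1$--$#2$ morph}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\NO}{\mathcal{NO}}
\newcommand{\Mad}{\Mm^{\mathrm{ad}}}
\newcommand{\Mfa}{\Mm^{\mathrm{fa}}}
\newcommand{\MCE}{\operatorname{MCE}}
\newcommand{\FE}{\operatorname{FE}}
\newcommand{\clsp}{\overline{\operatorname{span}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
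\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{examples}[thm]{Examples}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\title[Functoriality for $k$-morphs]{The $C^*$-correspondences of $k$-morphs: functoriality and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kumjian, Pask and Sims made $\Lambda \mapsto C^*(\Lambda)$ into a
functor with values in $C^*$-correspondences, defined on a class of
regular $k$-morphs between row-finite $k$-graphs with no sources. We
determine how far this functor extends. For arbitrary finitely aligned
$k$-graphs, a $k$-morph induces a correspondence exactly when it pulls
finite exhaustive sets back to finite exhaustive sets. These $k$-morphs
form a category on which the construction is functorial, and the functor
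extends to no further $k$-morph with finitely aligned linking graph. For
$k \ge 1$ we prove that no contravariant functor on the category of all
$k$-morphs sends each $\Lambda$ to $C^*(\Lambda)$, even up to Morita
equivalence. We also realise the $C^*$-algebra of every finitely aligned
$(k+1)$-graph, locally convex or not, as the Cuntz-Pimsner algebra of a
correspondence built from a $k$-morph.
\end{abstract}

\maketitle

\section{Introduction}

The higher-rank graphs of \cite{KP} can be joined to one another by
edges of a new colour. In \cite{KPS}, Kumjian, Pask and Sims isolated
the data needed to do this, under the name of a $k$-morph, and showed
that $k$-graphs and isomorphism classes of $k$-morphs form a category
$\Mm_k$. Their main result \cite[Theorem~6.6]{KPS} attaches to a
\morph{\Lambda}{\Gamma} $X$ a $C^*(\Lambda)$--$C^*(\Gamma)$
correspondence $\Hh(X)$, and so produces a contravariant functor into
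the category $\Cc$ of $C^*$-algebras and correspondences. The functor is
defined under a hypothesis denoted $(\maltese)$: both graphs are
row-finite and have no sources, the range and source maps of $X$ are
onto, and the range map is finite-to-one. Under the same hypothesis, an
endomorph $X$ of $\Lambda$ satisfies $\Oo_{\Hh(X)} \cong C^*(\Lambda
\times_X \NN)$ \cite[Theorem~6.8]{KPS}.

Both theorems have been taken up since. Fletcher
\cite[Theorem~4.16]{Fle} extended the second to finitely aligned
$(k+1)$-graphs which are locally convex, and it has versions for regular
systems of correspondences \cite{DEKQ, DKPS, Fle0}. The first is related
to the functoriality of Cuntz-Pimsner algebras and groupoid algebras
studied in \cite{AM, AKM, Ery, MS, Seh}. In particular, when both graphs
are row-finite with no sources, the conditions on the range and source
maps of $X$ can be removed by the methods of \cite{AM}. However,
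$C^*(\Lambda)$ is defined for every finitely aligned $k$-graph
\cite{RSY2}, and the statement one would like is that the functor exists
for all $k$-morphs between such graphs.

In this article we show that this statement is false for every $k \ge
1$, and we find the correct one. Each element $x$ of a
\morph{\Lambda}{\Gamma} determines a map $\phi_x : s(x)\Gamma \to
r(x)\Lambda$. In Section~\ref{sec:admissible} we call $X$
\emph{admissible} if the preimage of a finite exhaustive set under each
$\phi_x$ is finite and exhaustive. In Section~\ref{sec:functor} we prove
that admissibility is necessary and sufficient for the formula of
\cite{KPS} to define a correspondence (Proposition~\ref{prp:iff}), and
that it gives a functor on a category $\Mad_k$ whose objects are all the
finitely aligned $k$-graphs (Theorem~\ref{thm:functor}). For Toeplitz
algebras it is enough that the $\phi_x$ be finite-to-one, which is the
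same as finite alignment of the linking graph of $X$.

The failure of one formula does not rule out a functor given by some
other formula. We rule this out in two ways. Theorem~\ref{thm:maximal}
says that our functor cannot be extended to any single inadmissible
$k$-morph with finitely aligned linking graph.
Theorem~\ref{thm:nofunctor} makes no assumption about what a functor
does to morphisms. It says that for $k \ge 1$ there is no contravariant
functor sending each $\Lambda$ to an algebra Morita equivalent to
$C^*(\Lambda)$, either on the full subcategory of row-finite locally
convex $k$-graphs, or on the full subcategory of finitely aligned
$k$-graphs with no sources. On the intersection of these two
subcategories every $k$-morph is admissible, so the functor exists
there.

In Section~\ref{sec:CP} we turn to the second theorem of \cite{KPS}.
Theorem~\ref{thm:CP} expresses the $C^*$-algebra of an arbitrary
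finitely aligned $(k+l)$-graph as the Cuntz-Nica-Pimsner algebra of a
product system over $\NN^l$, and so as a Cuntz-Pimsner algebra when $l =
1$. The coefficient algebra is an explicit relative Cuntz-Krieger
algebra of the underlying $k$-graph $\Lambda$, and it reduces to
$C^*(\Lambda)$ precisely when the endomorphs involved are admissible.
This removes local convexity from Fletcher's theorem. The proof uses the
co-universal method of \cite{CLSV, Kat}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Higher-rank graphs}
We use the conventions of \cite{KPS}, and refer to results in that paper
by their numbers in the arXiv version. Thus a $k$-graph $\Lambda$ is
nonempty and countable, $k = 0$ is allowed, and $v\Lambda^n$ consists of
the paths of degree $n$ with range $v$. The initial segment of $\lambda$
of degree $n \le d(\lambda)$ is $\lambda(0,n)$. The $k$-graph $\Omega_k$
has vertex set $\NN^k$ and one path $(m,n)$ of degree $n - m$ from $n$
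to $m$ whenever $m \le n$.

A \emph{common extension} of $\lambda$ and $\mu$ is an element of
$\lambda\Lambda \cap \mu\Lambda$, and $\MCE(\lambda,\mu)$ is the set of
those of degree $d(\lambda) \vee d(\mu)$. If these sets are all finite,
$\Lambda$ is \emph{finitely aligned}. A set $E \subset v\Lambda$ is
\emph{exhaustive} if each element of $v\Lambda$ has a common extension
with some element of $E$. Every subset of $v\Lambda$ containing $v$ is
exhaustive, and the empty set is not. We write $\FE(\Lambda)$ for the
collection of finite exhaustive sets which contain no vertex.

\subsection{The algebras of a finitely aligned \texorpdfstring{$k$}{k}-graph}
Let $\Lambda$ be finitely aligned. A \emph{Toeplitz $\Lambda$-family}
consists of partial isometries $\{t_\lambda : \lambda \in \Lambda\}$
such that
\begin{itemize}
\item[(T1)] the $t_v$, $v \in \Lambda^0$, are mutually orthogonal
projections;
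\item[(T2)] $t_\lambda t_\mu = t_{\lambda\mu}$ if $s(\lambda) = r(\mu)$;
\item[(T3)] $t_\lambda^* t_\lambda = t_{s(\lambda)}$; and
\item[(T4)] $t_\lambda t_\lambda^* t_\mu t_\mu^* = \sum_{\nu \in
\MCE(\lambda,\mu)} t_\nu t_\nu^*$.
\end{itemize}
Given (T1) and (T2), the last two relations together are equivalent to
\begin{equation}\label{eq:TCK}
t_\lambda^* t_\mu = \sum_{\lambda\alpha = \mu\beta \in \MCE(\lambda,\mu)} t_\alpha t_\beta^*.
\end{equation}
For finite $E \subset v\Lambda$, put $\Delta_t(E) = t_v\prod_{\lambda
\in E}(t_v - t_\lambda t_\lambda^*)$. For $\Ee \subset \FE(\Lambda)$,
the relative Cuntz-Krieger algebra $C^*(\Lambda;\Ee)$ of \cite{Sims} is
universal for Toeplitz families with $\Delta_t(E) = 0$ for all $E \in
\Ee$. Taking $\Ee = \emptyset$ gives the Toeplitz algebra $\Tt
C^*(\Lambda)$. Taking $\Ee = \FE(\Lambda)$ gives the
\emph{Cuntz-Krieger families} and the algebra $C^*(\Lambda)$ of
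\cite{RSY2}, whose generators $s_\lambda$ are all nonzero. If $\mu \in
v\Lambda$ has no common extension with any element of $E$, then
$\Delta_s(E)s_\mu = s_\mu$. So in $C^*(\Lambda)$,
\begin{equation}\label{eq:gap}
\Delta_s(E) = 0 \quad\text{if and only if}\quad E \text{ is exhaustive.}
\end{equation}

We need the gauge-invariant uniqueness theorem in the following form;
see \cite[Section~5 and Theorem~6.1]{Sims}, and also
\cite[Theorem~4.2]{RSY2} for the case $\Ee = \FE(\Lambda)$.

\begin{thm}\label{thm:giut}
Let $t$ be a Toeplitz $\Lambda$-family with every $t_v \ne 0$. Suppose
that the $C^*$-algebra $C^*(t)$ it generates carries an action $\kappa$
of $\TT^k$ with $\kappa_z(t_\lambda) = z^{d(\lambda)}t_\lambda$. Put
$\Ee = \{E \in \FE(\Lambda) : \Delta_t(E) = 0\}$. Then the canonical map
$C^*(\Lambda;\Ee) \to C^*(t)$ is an isomorphism.
\end{thm}

\subsection{\texorpdfstring{$C^*$}{C*}-correspondences}\label{sec:corr}
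All our correspondences are nondegenerate. The morphisms from $A$ to $B$
in $\Cc$ are the isomorphism classes of $A$--$B$ correspondences,
composition is the internal tensor product, and imprimitivity bimodules
are invertible \cite{EKQR}. For an $A$--$B$ correspondence $\Ff$, let
$J(\Ff) = \clsp\langle\Ff,\Ff\rangle$, an ideal of $B$, and let $N(\Ff)
\subset A$ be the kernel of the left action. Then $\Ff$ is \emph{full}
if $J(\Ff) = B$. We have $J(\Ff \otimes_B \Gg) = \clsp\langle \Gg,
J(\Ff)\Gg\rangle$. Hence a tensor product of full correspondences is
full; if $\Ff \otimes_B \Gg$ is full then so is $\Gg$; and $\Ff
\otimes_B \Gg = 0$ if $J(\Ff) \subset N(\Gg)$.

\subsection{Product systems}
This material is used only in Section~\ref{sec:CP}, and we follow the
terminology of \cite{CLSV}. Every compactly aligned product system $\Hh
= (\Hh_n)_{n \in \NN^l}$ has a Cuntz-Nica-Pimsner algebra $\NO_\Hh$,
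generated by an injective representation $j$ of $\Hh$
\cite[Theorem~4.1]{SY}. For $l = 1$ this is Katsura's Cuntz-Pimsner
algebra $\Oo_{\Hh_1}$ \cite[Proposition~5.3]{SY}. The next result is
\cite[Theorem~4.1]{CLSV}, together with the fact, proved in the same
section, that the full and reduced algebras agree because $\ZZ^l$ is
amenable.

\begin{thm}\label{thm:couniversal}
Let $B$ be generated by an injective Nica covariant representation
$\psi$ of a compactly aligned product system $\Hh$ over $\NN^l$. Suppose
that $\TT^l$ acts on $B$ so that $z$ multiplies $\psi(\Hh_n)$ by $z^n$.
Then there is a surjective homomorphism $\rho : B \to \NO_\Hh$ with
$\rho \circ \psi = j$.
\end{thm}

\subsection{\texorpdfstring{$k$}{k}-morphs}
We write $*$ for fibred products over vertex sets. A
\morph{\Lambda}{\Gamma} is a countable set $X$ with maps $r : X \to
\Lambda^0$ and $s : X \to \Gamma^0$ and a bijection $\phi : X * \Gamma
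\to \Lambda * X$, subject to the following axioms. Write $x\gamma =
\lambda y$ to mean $\phi(x,\gamma) = (\lambda,y)$. Then $x\gamma =
\lambda y$ must imply $d(\gamma) = d(\lambda)$, $r(x) = r(\lambda)$ and
$s(\gamma) = s(y)$; and if also $y\gamma' = \lambda' z$, then
$x(\gamma\gamma') = (\lambda\lambda')z$. We always have $x\,s(x) =
r(x)\,x$: if $x\,s(x) = r(x)\,y$, the last axiom gives $y\,s(y) =
r(x)\,y$, and $\phi$ is injective.

When $x\gamma = \lambda y$ we put
\[
\phi_x(\gamma) = \lambda \qquad\text{and}\qquad x|_\gamma = y.
\]
The map $\phi_x : s(x)\Gamma \to r(x)\Lambda$ preserves degrees and
initial segments:
\begin{equation}\label{eq:segments}
\phi_x(\gamma)(0,n) = \phi_x(\gamma(0,n)) \qquad\text{for } n \le d(\gamma).
\end{equation}
The class $[X]$ is a morphism from $\Gamma$ to $\Lambda$ in $\Mm_k$. The
identity morphisms come from $I_\Lambda = \Lambda^0$, with
$r(\lambda)\lambda = \lambda s(\lambda)$. Composition comes from $X *
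Y$, in which $(x,y)\eta = \lambda(x',y')$ when $y\eta = \gamma y'$ and
$x\gamma = \lambda x'$. In particular, $\phi_{(x,y)} = \phi_x \circ
\phi_y$.

\section{Admissible \texorpdfstring{$k$}{k}-morphs}\label{sec:admissible}

Here we introduce the condition which replaces $(\maltese)$, give a
convenient test for it, and identify the graphs for which it is
automatic.

\begin{dfn}\label{dfn:admissible}
Let $\Lambda$ and $\Gamma$ be finitely aligned $k$-graphs. A
\morph{\Lambda}{\Gamma} $X$ is \emph{finitely aligned} if every $\phi_x$
is finite-to-one. It is \emph{admissible} if, for every $x \in X$ and
every finite exhaustive $E \subset r(x)\Lambda$, the set $\phi_x^{-1}(E)
\subset s(x)\Gamma$ is finite and exhaustive.
\end{dfn}

Since $\{r(\lambda),\lambda\}$ is exhaustive, admissible $k$-morphs are
finitely aligned. Conversely, for a finitely aligned $k$-morph only the
sets in $\FE(\Lambda)$ need to be tested, because $\phi_x(s(x)) = r(x)$.
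Both conditions hold for $I_\Lambda$, and both pass to fibred products
because $\phi_{(x,y)} = \phi_x \circ \phi_y$. They therefore define
subcategories
\[
\Mad_k \subset \Mfa_k \subset \Mm_k,
\]
and the objects of the first two are all the finitely aligned
$k$-graphs.

\begin{prop}\label{prp:test}
Let $\Gamma$ be a finitely aligned $k$-graph.
\begin{enumerate}
\item A finitely aligned \morph{\Lambda}{\Gamma} $X$ is admissible if,
for all $x \in X$ and $1 \le i \le k$,
\begin{equation}\label{eq:halfconvex}
r(x)\Lambda^{e_i} \ne \emptyset \quad\Longrightarrow\quad s(x)\Gamma^{e_i} \ne \emptyset.
\end{equation}
\item Every $k$-morph from $\Gamma$ to a finitely aligned $k$-graph is
admissible if and only if $\Gamma$ is row-finite and has no sources.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Fix $x \in X$, a finite exhaustive $E \subset r(x)\Lambda$, and
$\gamma \in s(x)\Gamma$. Choose $n \in \NN^k$ which dominates
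$d(\gamma)$ and the degrees of the elements of $E$. Let $\gamma' \in
\gamma\Gamma$ have maximal degree subject to $d(\gamma') \le n$, and
write $x\gamma' = \lambda y$. Some $\mu \in E$ has a common extension
with $\lambda$. If $d(\mu)_i > d(\lambda)_i$, then $r(y) = s(\lambda)$
receives an edge of degree $e_i$. By \eqref{eq:halfconvex}, so does
$s(y) = s(\gamma')$, which contradicts maximality. Thus $d(\mu) \le
d(\lambda)$, and so $\mu = \lambda(0,d(\mu))$. By \eqref{eq:segments},
$\gamma'(0,d(\mu))$ lies in $\phi_x^{-1}(E)$, and $\gamma'$ is a common
extension of this path and $\gamma$.

(2) If $\Gamma$ is row-finite then $\phi_x^{-1}(\lambda) \subset
s(x)\Gamma^{d(\lambda)}$ is finite, and if $\Gamma$ has no sources then
\eqref{eq:halfconvex} holds. For the converse, fix $w \in \Gamma^0$. The
set $X = w\Gamma$ is an \morph{\Omega_k}{\Gamma} with range map $d$,
source map $s$, and $\phi(x,\gamma) = ((d(x),d(x\gamma)), x\gamma)$. The
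set $\{(0,n)\}$ is exhaustive in $\Omega_k$, and its preimage under
$\phi_w$ is $w\Gamma^n$. So if $X$ is admissible, then every $w\Gamma^n$
is finite and nonempty.
\end{proof}

\begin{examples}\label{egs}
In these examples $k = 1$.
\begin{enumerate}\renewcommand{\theenumi}{\roman{enumi}}
\item\label{it:bad} Let $\Lambda$ consist of one edge $f$ from $u$ to $v
\ne u$, and let $\Gamma$ be a single vertex. The set $X = \{x\}$ with
$r(x) = v$ is a finitely aligned \morph{\Lambda}{\Gamma}. It is not
admissible, because $\{f\}$ is exhaustive and $\phi_x^{-1}(f) =
\emptyset$.
\item\label{it:notconvex} Let $\Lambda$ have three vertices $v, u_1,
u_2$ and an edge $f_i$ from $u_i$ to $v$ for $i = 1,2$. Let $\Gamma$ be
the subgraph $\{v,u_1,f_1\}$. Then $X = \Gamma^0$, with $v f_1 = f_1
u_1$, satisfies \eqref{eq:halfconvex} and is admissible.
\item\label{it:Xg} Let $\Pi$ have vertices $v, u_0, u_1, \dots$ and an
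edge $f_n$ from $u_n$ to $v$ for each $n \in \NN$. A function $g : \NN
\to \NN$ determines a $\Pi$ endomorph $X_g = \{x, x_0, x_1, \dots\}$
with
\[
r(x) = s(x) = v, \quad s(x_n) = u_n, \quad r(x_n) = u_{g(n)}, \quad x f_n = f_{g(n)}x_n.
\]
Since $\FE(\Pi) = \emptyset$, it is admissible exactly when $g$ is
finite-to-one.
\end{enumerate}
\end{examples}

\section{Functoriality}\label{sec:functor}

We now associate correspondences to admissible $k$-morphs. Our model is
the description of $\Hh(X)$ in \cite[Proposition~6.7]{KPS}, which makes
no reference to the $C^*$-algebra of a linking graph. It will be useful
to apply it to an arbitrary Toeplitz family.

\begin{ntn}\label{ntn:induced}
Let $X$ be a \morph{\Lambda}{\Gamma} between finitely aligned
$k$-graphs, let $\Ff$ be a Hilbert module, and let $t$ be a Toeplitz
$\Gamma$-family in $\Ll(\Ff)$. Put
\[
X \cdot \Ff = \bigoplus_{x \in X} t_{s(x)}\Ff.
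\]
Let $V_x : \Ff \to X \cdot \Ff$ be $t_{s(x)}$ followed by the inclusion
of the summand indexed by $x$, so that $V_x^*V_y =
\delta_{x,y}t_{s(x)}$. We look for operators $T_\lambda$ on $X \cdot
\Ff$ such that
\begin{equation}\label{eq:T}
T_\lambda V_y = \begin{cases} V_x t_\gamma &\text{if } x\gamma = \lambda y,\\
0 &\text{if } s(\lambda) \ne r(y). \end{cases}
\end{equation}
\end{ntn}

\begin{lem}\label{lem:induced}
If $X$ is finitely aligned, then \eqref{eq:T} defines a Toeplitz
$\Lambda$-family in $\Ll(X \cdot \Ff)$. For $x \in X$ and $\lambda \in
\Lambda$,
\begin{equation}\label{eq:range}
T_\lambda T_\lambda^* V_x = V_x \sum_{\gamma \in \phi_x^{-1}(\lambda)} t_\gamma t_\gamma^*,
\end{equation}
and for finite $E \subset r(x)\Lambda$,
\begin{equation}\label{eq:Delta}
\Delta_T(E)V_x = V_x\,\Delta_t(\phi_x^{-1}(E)).
\end{equation}
\end{lem}
\begin{proof}
Suppose that $x\gamma = \lambda y$ and $x'\gamma' = \lambda y'$. Then
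$d(\gamma) = d(\gamma')$, and $(x,\gamma) = (x',\gamma')$ if and only if
$y = y'$. Hence $(V_x t_\gamma)^*(V_{x'}t_{\gamma'}) =
\delta_{y,y'}t_{s(y)}$. So \eqref{eq:T} defines a contraction
$T_\lambda$ which preserves inner products on $\bigoplus_{r(y) =
s(\lambda)} t_{s(y)}\Ff$ and kills the other summands. The finite sums
\[
S V_x = \sum_{\gamma \in \phi_x^{-1}(\lambda)} V_{x|_\gamma}t_\gamma^*
\]
define an operator $S$ on the algebraic direct sum, and $(SV_x)^*V_y =
V_x^*T_\lambda V_y$ for all $x,y$. Thus $\|S\zeta\|^2 = \|\langle \zeta,
T_\lambda S\zeta\rangle\| \le \|\zeta\|\,\|S\zeta\|$, and $S$ extends to
an adjoint for $T_\lambda$. Applying $T_\lambda$ to the formula for $S$
gives \eqref{eq:range}.

Since $x\,s(x) = r(x)\,x$, the operator $T_v$ is the projection onto the
summands with $r(x) = v$. This gives (T1) and (T3). If $y\eta = \mu z$
and $x\gamma = \lambda y$, then $x(\gamma\eta) = (\lambda\mu)z$, so
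$T_\lambda T_\mu V_z = V_x t_{\gamma\eta} = T_{\lambda\mu}V_z$. This
gives (T2). By \eqref{eq:range} and (T4) for $t$,
\[
T_\lambda T_\lambda^* T_\mu T_\mu^* V_x
 = V_x \sum_{\gamma \in \phi_x^{-1}(\lambda)}\ \sum_{\eta \in \phi_x^{-1}(\mu)}\
   \sum_{\tau \in \MCE(\gamma,\eta)} t_\tau t_\tau^*.
\]
By \eqref{eq:segments}, the paths $\tau$ occurring here are those with
$\phi_x(\tau) \in \MCE(\lambda,\mu)$, and each occurs once. So (T4) for
$T$ follows from \eqref{eq:range}. Finally, the projections in the sum
in \eqref{eq:range} are mutually orthogonal, so
\[
t_{s(x)} - \sum_{\gamma \in \phi_x^{-1}(\lambda)} t_\gamma t_\gamma^*
 = t_{s(x)}\prod_{\gamma \in \phi_x^{-1}(\lambda)} (t_{s(x)} - t_\gamma t_\gamma^*).
\]
Multiplying over $\lambda \in E$ gives \eqref{eq:Delta}.
\end{proof}

Regard $C^*(\Gamma)$ as a Hilbert module over itself, and define
\[
\Hh(X) = X \cdot C^*(\Gamma) = \bigoplus_{x \in X} s_{s(x)}C^*(\Gamma).
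\]

\begin{prop}\label{prp:iff}
Let $X$ be a \morph{\Lambda}{\Gamma} between finitely aligned
$k$-graphs. There is a homomorphism $\varphi : C^*(\Lambda) \to
\Ll(\Hh(X))$ for which the $T_\lambda = \varphi(s_\lambda)$ satisfy
\eqref{eq:T} if and only if $X$ is admissible. In that case:
\begin{enumerate}
\item $\varphi$ is nondegenerate, and $J(\Hh(X))$ is the ideal generated
by $\{s_{s(x)} : x \in X\}$;
\item $\varphi$ is injective if and only if $r : X \to \Lambda^0$ is
onto; and
\item $\varphi$ takes values in $\Kk(\Hh(X))$ if and only if $r : X \to
\Lambda^0$ is finite-to-one.
\end{enumerate}
\end{prop}
\begin{proof}
If $X$ is admissible, then $T$ is a Cuntz-Krieger family by
\eqref{eq:Delta} and \eqref{eq:gap}, so $\varphi$ exists. Conversely,
suppose that $\varphi$ exists, and put $\xi_x = V_x(s_{s(x)})$. For
$\gamma \in \phi_x^{-1}(\lambda)$, equation \eqref{eq:T} shows that the
coordinate of $T_\lambda^*\xi_x$ at $x|_\gamma$ is $s_\gamma^*$. The map
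$\gamma \mapsto x|_\gamma$ is injective on $\phi_x^{-1}(\lambda)$, and
an element of $\Hh(X)$ has only finitely many coordinates of norm one.
So $X$ is finitely aligned. Now \eqref{eq:Delta} and \eqref{eq:gap} show
that $X$ is admissible.

Statement (1) holds because the $\xi_x$ generate $\Hh(X)$ and satisfy
$T_{r(x)}\xi_x = \xi_x$ and $\langle\xi_x,\xi_y\rangle =
\delta_{x,y}s_{s(x)}$. For (2), note that $T_v \ne 0$ exactly when $v
\in r(X)$. Let $U_z$ apply the gauge automorphism $\kappa_z$ of
$C^*(\Gamma)$ to each coordinate of $\Hh(X)$. Conjugation by $U_z$ is an
automorphism of $\Ll(\Hh(X))$ carrying $T_\lambda$ to
$z^{d(\lambda)}T_\lambda$, so Theorem~\ref{thm:giut} gives (2). For (3),
if $vX$ is finite then $T_v = \sum_{x \in vX}\theta_{\xi_x,\xi_x}$ is
compact. If $vX$ is infinite then $T_v$ fixes infinitely many $\xi_x$,
whereas $x \mapsto \|K\xi_x\|$ vanishes at infinity for every compact
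$K$.
\end{proof}

\begin{rmk}
Admissibility can be read off from the edges. If $\phi_x^{-1}(f)$ is
finite for every $x$ and every edge $f$, then $X$ is finitely aligned by
induction on the length of a path. Moreover, a Toeplitz family is a
Cuntz-Krieger family as soon as $\Delta_T(E) = 0$ for all finite
exhaustive sets $E$ of edges \cite[Theorem~C.1]{RSY2}. By
\eqref{eq:Delta}, only those sets need to be tested. For example, a
finitely aligned $1$-morph is admissible if and only if $s(x)$ receives
an edge whenever $0 < |r(x)\Lambda^1| < \infty$. This is analogous to
the regularity condition for the relation morphisms of directed graphs
in \cite{CDH}.
\end{rmk}

\begin{lem}\label{lem:stages}
Let $X$ be a finitely aligned \morph{\Lambda}{\Gamma}.
\begin{enumerate}
\item If $Y$ is a finitely aligned \morph{\Gamma}{\Theta} and $\Ff$
carries a Toeplitz $\Theta$-family, then $X \cdot (Y \cdot \Ff) \cong (X
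* Y) \cdot \Ff$.
\item If $B = C^*(\Gamma;\Ee)$ and $\Ff$ is a correspondence from $B$ to
some $C^*$-algebra, then $(X \cdot B) \otimes_B \Ff \cong X \cdot \Ff$.
\end{enumerate}
Both isomorphisms intertwine the Toeplitz $\Lambda$-families.
\end{lem}
\begin{proof}
The maps are $V_xV_y\xi \mapsto V_{(x,y)}\xi$ and $V_x(b) \otimes \xi
\mapsto V_x(b \cdot \xi)$. Each preserves inner products and has dense
range. Suppose that $x'\gamma = \lambda x$ and $y'\eta = \gamma y$. Then
$(x',y')\eta = \lambda(x,y)$, and $T_\lambda V_xV_y =
V_{x'}V_{y'}t_\eta$ by two applications of \eqref{eq:T}. So the first
map is an intertwiner. The second carries $T_\lambda V_x(b) \otimes \xi
= V_{x'}(t_\gamma b) \otimes \xi$ to $V_{x'}(t_\gamma b \cdot \xi) =
T_\lambda V_x(b \cdot \xi)$, where $t$ now denotes the generating family
of $B$.
\end{proof}

\begin{thm}\label{thm:functor}
Let $k \ge 0$.
\begin{enumerate}
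\item There is a contravariant functor $\Hh_k : \Mad_k \to \Cc$ sending
$\Lambda$ to $C^*(\Lambda)$ and $[X]$ to $[\Hh(X)]$. It extends the
functor of \cite[Theorem~6.6]{KPS}, and its domain contains every
$k$-morph between row-finite $k$-graphs with no sources.
\item There is a contravariant functor $\Mfa_k \to \Cc$ sending
$\Lambda$ to $\Tt C^*(\Lambda)$ and the class of a
\morph{\Lambda}{\Gamma} $X$ to $[X \cdot \Tt C^*(\Gamma)]$. Its domain
contains every $k$-morph between row-finite $k$-graphs.
\end{enumerate}
\end{thm}
\begin{proof}
An isomorphism of $k$-morphs relabels the summands of $\Hh(X)$ and
respects \eqref{eq:T}. Adding the coordinates gives $\Hh(I_\Lambda)
\cong C^*(\Lambda)$. For composable admissible $X$ and $Y$,
Lemma~\ref{lem:stages} gives
\[
\Hh(X) \otimes_{C^*(\Gamma)} \Hh(Y) \cong X \cdot \Hh(Y) \cong \Hh(X * Y).
\]
So $\Hh_k$ is a functor. Proposition~\ref{prp:test}(2) gives the claim
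about its domain, and \cite[Proposition~6.7]{KPS} says that under
$(\maltese)$ our $\Hh(X)$ is the correspondence of that paper. The proof
of (2) is the same, with the left action supplied directly by
Lemma~\ref{lem:induced}.
\end{proof}

\section{Maximality of the admissible category}\label{sec:maximal}

Proposition~\ref{prp:iff} leaves open whether an inadmissible $k$-morph
could be assigned some other correspondence. One might try to dilate the
Toeplitz family $T$ to a Cuntz-Krieger family, for instance. We show
that no such assignment is compatible with composition. The method is to
map $\Lambda$ into a $k$-graph which has no Cuntz-Krieger relations to
violate.

\begin{thm}\label{thm:maximal}
Let $X$ be a finitely aligned \morph{\Lambda}{\Gamma} which is not
admissible. Then there are a finitely aligned $k$-graph $\Xi$ and an
admissible \morph{\Xi}{\Lambda} $Z$ such that $Z * X$ is admissible, and
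such that no $C^*(\Lambda)$--$C^*(\Gamma)$ correspondence $\Ff$
satisfies
\[
\Hh(Z) \otimes_{C^*(\Lambda)} \Ff \cong \Hh(Z * X).
\]
Consequently $\Hh_k$ does not extend to any subcategory of $\Mm_k$
containing $\Mad_k$ and $[X]$.
\end{thm}
\begin{proof}
Let $P$ be the product of $k$ copies of the free monoid on the alphabet
$\NN$. It is a $k$-graph with one vertex in which two paths have at most
one minimal common extension. So
\[
\Xi = \{(\lambda,\omega) \in \Lambda \times P : d(\lambda) = d(\omega)\}
\]
is a finitely aligned $k$-graph, with vertex set $\Lambda^0$.

We claim that $\FE(\Xi) = \emptyset$. Let $G \subset v\Xi$ be finite and
exhaustive, and choose a letter $j$ which does not occur in $G$. Let
$\lambda \in v\Lambda$ have maximal degree subject to $d(\lambda) \le
(1,\dots,1)$, and let $\omega \in P^{d(\lambda)}$ have all its letters
equal to $j$. Some $(\mu,\omega') \in G$ has a common extension with
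$(\lambda,\omega)$. Suppose that $d(\mu)_i > 0$. Then $d(\lambda)_i =
0$, since otherwise the $i^{\rm th}$ words of $\omega$ and $\omega'$
would begin with different letters. A common extension of $\lambda$ and
$\mu$ now shows that $s(\lambda)\Lambda^{e_i} \ne \emptyset$, contrary
to maximality. Hence $d(\mu) = 0$ and $v \in G$, which proves the claim.
It follows that every finitely aligned $k$-morph into $\Xi$ is
admissible.

Let $Q$ be the countable set of $k$-tuples of eventually zero sequences
in $\NN$. For each $n \in \NN^k$, concatenation is a bijection $P^n
\times Q \to Q$. So $Z = \Lambda^0 \times Q$ is a \morph{\Xi}{\Lambda}
with $r(v,q) = s(v,q) = v$ and
\[
(r(\lambda), \omega q)\,\lambda = (\lambda,\omega)\,(s(\lambda), q)
\qquad\text{for } (\lambda,\omega) \in \Xi,\ q \in Q.
\]
Each $\phi_z$ is injective. Thus $Z$ and $Z * X$ are finitely aligned,
and hence admissible.

Since $X$ is not admissible, there are $x \in X$ and a finite exhaustive
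$E \subset v\Lambda$, where $v = r(x)$, such that $\phi_x^{-1}(E)$ is
not exhaustive. For a Hilbert module $\Gg$ with a left action of
$C^*(\Xi)$, put
\[
\Gg_E = \{\zeta \in s_v\Gg : s_{(\mu,\omega)}s_{(\mu,\omega)}^*\zeta = 0
 \text{ for all } \mu \in E \text{ and } \omega \in P^{d(\mu)}\}.
\]
Suppose that $\Gg = Z \cdot \Ff$, where $\Ff$ carries a Toeplitz
$\Lambda$-family $t$. By \eqref{eq:range}, the projection
$s_{(\mu,\omega)}s_{(\mu,\omega)}^*$ acts on the summand indexed by
$(v,q)$ as $t_\mu t_\mu^*$ if $q$ begins with $\omega$, and as zero
otherwise. Hence
\[
(Z \cdot \Ff)_E = \bigoplus_{q \in Q}\Delta_t(E)\Ff.
\]
We apply this twice, using Lemma~\ref{lem:stages}. If $\Ff$ is any
$C^*(\Lambda)$--$C^*(\Gamma)$ correspondence, then $\Delta_t(E) = 0$,
and so $(\Hh(Z) \otimes \Ff)_E = 0$. On the other hand, $\Hh(Z * X)
\cong Z \cdot (X \cdot C^*(\Gamma))$, and $\Delta_T(E)$ is nonzero on $X
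\cdot C^*(\Gamma)$ by \eqref{eq:Delta} and \eqref{eq:gap}. So $\Hh(Z *
X)_E \ne 0$, and the two correspondences are not isomorphic.
\end{proof}

The theorem applies to every inadmissible $k$-morph out of a row-finite
$k$-graph. Finite alignment of $X$ cannot be dropped from it, because a
defect of that kind can be absorbed by infinitely many admissible
summands.

\begin{example}
Resume the notation of Examples~\ref{egs}(\ref{it:Xg}). Let $X^\flat$ be
the disjoint union of countably infinitely many copies of $X_g$ for each
$g$ which agrees with the identity outside a finite set. Let $X =
X^\flat \sqcup X_0$, where $0$ is the zero function. Then $X^\flat$ is
admissible and $X$ is not finitely aligned. We show that $\Hh_1$ extends
to the category generated by $\Mad_1$ and $[X]$.

A morph $W$ is the disjoint union of its \emph{components}, the classes
of the equivalence relation generated by $w \sim w|_\gamma$. Let $W^{\rm
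ad}$ be the union of the admissible components. For $W = Z_0 * X * Z_1 *
\dots * X * Z_m$ with each $Z_i$ admissible, let $W^\flat$ be obtained
by replacing each $X$ with $X^\flat$. It suffices to show that $W^{\rm
ad} \cong W^\flat$, for then $[W] \mapsto [\Hh(W^{\rm ad})]$ is well
defined and multiplicative. We may assume that $m \ge 1$. Then $W^\flat
\subset W^{\rm ad}$, and each component of $W^\flat$ is repeated
infinitely often. So we need only match each admissible component of $W$
with an isomorphic component of $W^\flat$.

Write $W = Z_0 * Y$, where $Y$ is a \morph{\Pi}{\Theta}. Each component
of $Y$ has the form $Y_y = \{y\} \cup \{y|_e : e \in s(y)\Theta^1\}$
with $r(y) = v$, and is determined up to isomorphism by $s(y)$ and
$\phi_y$. On any finite set, the zero function agrees with one of the
functions used in $X^\flat$. So for each finite $F \subset s(y)\Theta^1$
there is $y' \in Y^\flat$, with the same range and source as $y$, such
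that $\phi_{y'} = \phi_y$ on $F$. Thus $Y_y$ is isomorphic to a
component of $Y^\flat$ unless $y \notin Y^\flat$ and $s(y)\Theta^1$ is
infinite. In that case $\phi_y$ is constant on edges, so no admissible
component of $Z_0 * Y_y$ contains an element $(z,y)$. Such a component
is therefore a singleton $\{(z,y|_e)\}$ in which $r(z)$ emits no edges.
Taking $F = \{e\}$ gives the isomorphic component $\{(z,y'|_e)\}$ of
$W^\flat$.
\end{example}

\section{There is no functor on the whole category}\label{sec:nofunctor}

We now drop the requirement that a functor agree with $\Hh_k$ on any
morphism. The obstruction comes from retractions, which every functor
preserves, and which in $\Cc$ are constrained by ideal structure. Our
first lemma is a one-sided version of the argument which identifies the
isomorphisms of $\Cc$ with the imprimitivity bimodules (see
\cite{EKQR}).

\begin{lem}\label{lem:retract}
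Let $\Ff$ be an $A$--$B$ correspondence and $\Gg$ a $B$--$A$
correspondence with $\Ff \otimes_B \Gg \cong A$. Then $A$ is Morita
equivalent to $(J(\Ff) + N(\Gg))/N(\Gg)$.
\end{lem}
\begin{proof}
The map $T \mapsto T \otimes 1$ is a homomorphism $\rho : \Ll(\Ff) \to
M(A)$ which carries the left action of $a \in A$ to $a$. Let $D =
\rho(\Kk(\Ff))$. Since $A$ acts nondegenerately on $\Ff$, we have $D =
\clsp\, AD$. Since $\Kk(\Ff)$ does too, we have $A = \clsp\, DA$. Taking
adjoints gives $D = A$. Put $N = N(\Gg)$. Then $\rho(T) = 0$ if and only
if $\langle\xi,T\eta\rangle \in N$ for all $\xi,\eta \in \Ff$; that is,
if and only if $T$ induces zero on the Hilbert $B/N$-module $\Ff/\Ff N$.
So $A \cong \Kk(\Ff/\Ff N)$, which is Morita equivalent to $(J(\Ff) +
N)/N$.
\end{proof}

\begin{ntn}\label{ntn:matrices}
A $1$-graph is the free category on its edges. So to specify a
\morph{\Lambda}{\Theta} $X$ between $1$-graphs, it is enough to give a
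bijection $X * \Theta^1 \to \Lambda^1 * X$ which preserves ranges and
sources. Let $A_\Lambda(u,u') = |u\Lambda^1u'|$. It follows that every
matrix $a : \Lambda^0 \times \Theta^0 \to \NN \cup \{\infty\}$ with
\begin{equation}\label{eq:intertwine}
A_\Lambda\, a = a\, A_\Theta \qquad (\text{where } 0 \cdot \infty = 0)
\end{equation}
is realised by a morph with $|uXw| = a(u,w)$.

Let $H \subset \Lambda^0$ be nonempty and \emph{hereditary}, meaning
that $s(H\Lambda) \subset H$. Then $R_H = H$ is an
\morph{H\Lambda}{\Lambda} with $r(f)f = f s(f)$. Suppose that $\Theta =
H\Lambda$, and that $a$ satisfies \eqref{eq:intertwine} and restricts to
the identity matrix on $H \times H$. The bijection can be chosen
separately for each range vertex, so we can arrange that $R_H * X \cong
I_{H\Lambda}$. We then say that $R_H$ \emph{splits}.
\end{ntn}

\begin{lem}\label{lem:glue}
Let $M$ be a \morph{\Lambda}{\Theta} between $1$-graphs. Suppose that $M
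= M_0 \sqcup M_1$, where $m|_e \in M_0$ for all $(m,e) \in M_0 *
\Theta^1$. Put
\[
D = \{(m,e) \in M_1 * \Theta^1 : m|_e \in M_0\}.
\]
Form $\Gamma$ from $\Lambda \sqcup \Theta$ by adding, for each $\delta =
(m,e) \in D$, an edge $\delta$ from $s(e)$ to $r(m)$, and let $R =
R_{\Theta^0}$. Then there are a \morph{\Lambda}{\Gamma} $X$, a
\morph{\Gamma}{\Lambda} $Y$ and a \morph{\Gamma}{\Theta} $W$ such that
\[
X * Y \cong I_\Lambda, \qquad R * W \cong I_\Theta, \qquad
X * W \cong M, \qquad R * Y = \emptyset.
\]
\end{lem}
\begin{proof}
Put $Y = \Lambda^0$, $X = \Lambda^0 \sqcup M_0$ and $W = M_1 \sqcup
\Theta^0$, with the evident range and source maps. Impose the rule
$r(f)f = f s(f)$ in $X$ and $Y$ for $f \in \Lambda^1$, and in $W$ for $f
\in \Theta^1$. Every edge of $\Gamma$ with source in $\Lambda^0$ lies in
$\Lambda$, so $Y$ is a morph. Each rule $me = fm'$ of $M$, where $e$ and
$f$ are edges, falls into exactly one of three cases.
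\begin{itemize}
\item If $m, m' \in M_0$, impose the same rule in $X$.
\item If $m, m' \in M_1$, impose the same rule in $W$.
\item If $\delta = (m,e) \in D$, impose $me = \delta\, s(\delta)$ in $W$
and $r(\delta)\,\delta = fm'$ in $X$.
\end{itemize}
These rules give bijections
\begin{align*}
X * \Gamma^1 = \Lambda^1 \sqcup D \sqcup (M_0 * \Theta^1) &\to \Lambda^1 \sqcup (\Lambda^1 * M_0) = \Lambda^1 * X,\\
W * \Theta^1 = (M_1 * \Theta^1) \sqcup \Theta^1 &\to (\Lambda^1 * M_1) \sqcup D \sqcup \Theta^1 = \Gamma^1 * W.
\end{align*}
The set $X * W$ consists of the pairs $(m,s(m))$ for $m \in M_0$ and
$(r(m),m)$ for $m \in M_1$. In each of the three cases, its rule is the
rule of $M$ that we started with. The other three products are immediate
from the definitions.
\end{proof}

\begin{thm}\label{thm:nofunctor}
Fix $k \ge 1$. Let $\Nn$ be the full subcategory of $\Mm_k$ whose
objects are either
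\begin{itemize}
\item[(a)] the row-finite locally convex $k$-graphs, or
\item[(b)] the finitely aligned $k$-graphs with no sources.
\end{itemize}
There is no contravariant functor $F : \Nn \to \Cc$ such that
$F(\Lambda)$ is Morita equivalent to $C^*(\Lambda)$ for every object
$\Lambda$.
\end{thm}
\begin{proof}
Suppose that $F$ exists. We first reduce to $k = 1$. The assignments
$\Lambda \mapsto \Lambda \times \Omega_{k-1}$ and $X \mapsto X \times
I_{\Omega_{k-1}}$ give a functor $\Mm_1 \to \Mm_k$ which respects each
of (a) and (b). Let $\varepsilon_{m,n}$ be the matrix units on
$\ell^2(\NN^{k-1})$. The operators $s_\lambda \otimes \varepsilon_{m,n}$
form a Toeplitz $(\Lambda \times \Omega_{k-1})$-family. It is a
Cuntz-Krieger family because the first coordinates of an exhaustive set
form an exhaustive set. By Theorem~\ref{thm:giut}, $C^*(\Lambda \times
\Omega_{k-1}) \cong C^*(\Lambda) \otimes \Kk(\ell^2(\NN^{k-1}))$. So we
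may assume that $k = 1$. After conjugating by imprimitivity bimodules,
we may also assume that $F(\Lambda) = C^*(\Lambda)$ for the finitely
many graphs used below. We write $F(X)$ for a representative of
$F([X])$, so that $F(X * Y) \cong F(X) \otimes F(Y)$.

We next describe the graphs.
\begin{itemize}
\item $B_2$ has one vertex $b$ and two loops, and $B_3$ has one vertex
$c$ and three loops.
\item $\Psi$ has vertices $u_0,u_1,\dots$, two loops at $u_0$, and two
edges from $u_n$ to $u_{n+1}$ for each $n$. We identify $u_0\Psi$ with
$B_2$.
\item In case (a), $\Theta$ has vertices $w_0,w_1,\dots$ and one edge
from $w_n$ to $w_{n+1}$ for each $n$. In case (b), $\Theta$ also
contains a copy of $B_3$ and infinitely many edges from $c$ to $w_0$.
\end{itemize}
All references to $c$ are to be ignored in case (a). Each of the
following matrices satisfies \eqref{eq:intertwine}; entries not listed
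are zero.
\begin{itemize}
\item The matrix $a(u_n,b) = 1$ ($n \ge 0$) shows that the
\morph{B_2}{\Psi} $R_{\{u_0\}}$ splits.
\item The matrix $a(c,c) = 1$, $a(w_n,c) = \infty$ ($n \ge 0$) shows
that the \morph{B_3}{\Theta} $R_{\{c\}}$ splits.
\item The matrix $a(b,u_0) = \infty$, $a(b,u_n) = 1$ ($n \ge 1$) gives a
\morph{B_2}{\Psi} $Z$.
\item The matrix $a(u_{n+1},w_n) = 2^n$, $a(u_n,c) = \infty$ ($n \ge 0$)
gives a \morph{\Psi}{\Theta} $U$.
\end{itemize}
Let $M = Z * U$, so that $|Mw_n| = 2^n$. Apply Lemma~\ref{lem:glue} with
$M_0 = Mw_0 \cup Mc$ to obtain $\Gamma$, $X$, $Y$, $R$ and $W$. The set
$D$ is in bijection with $Mw_1$, so $\Gamma$ is $B_2 \sqcup \Theta$ with
two extra edges from $w_0$ to $b$. All of these graphs are objects of
$\Nn$.

In all of them, each vertex on a cycle carries at least two loops, and
there are no breaking vertices. So their ideals correspond to their
saturated hereditary sets \cite[Theorem~3.6 and Corollary~3.8]{BHRS}.
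Thus $C^*(\Psi)$ is simple. The saturated hereditary subsets of
$\Gamma^0$ form the chain
\[
\emptyset \subset \{c\} \subset \Theta^0 \subset \Gamma^0,
\]
and those of $\Theta^0$ form the same chain without its last term. The
successive subquotients are Morita equivalent to $\Oo_3$ (absent in
case~(a)), $\Kk(\ell^2)$ and $\Oo_2$, no two of which are Morita
equivalent. Let $I$ be the ideal of $C^*(\Gamma)$ corresponding to
$\Theta^0$.

Since $X * Y \cong I_{B_2}$, Lemma~\ref{lem:retract} produces a
subquotient of $C^*(\Gamma)$ which is Morita equivalent to $\Oo_2$. The
only one is $C^*(\Gamma)/I$. Therefore
\begin{equation}\label{eq:pinned}
F(X) \text{ is full} \qquad\text{and}\qquad N(F(Y)) = I.
\end{equation}
We now use the observations of Section~\ref{sec:corr}. Since $R * W
\cong I_\Theta$, the correspondence $F(W)$ is full. Hence $F(Z) \otimes
F(U) \cong F(M) \cong F(X) \otimes F(W)$ is full, and so $F(U)$ is full.
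Since $R_{\{u_0\}}$ splits, $F(R_{\{u_0\}})$ is nonzero, and it is full
because $C^*(\Psi)$ is simple. Writing $L = R_{\{u_0\}} * U$, we
conclude that
\begin{equation}\label{eq:Lfull}
F(L) \text{ is full.}
\end{equation}

In case (a), no element of $U$ has range $u_0$, so $L = \emptyset$. We
have $C^*(\Theta) \cong \Kk(\ell^2)$, so Lemma~\ref{lem:retract} applied
to $R * W \cong I_\Theta$ gives $J(F(R)) = I$. With \eqref{eq:pinned},
this shows that $F(R * Y) = 0$. But $L \cong L * (R * Y) * L$, both
sides being the empty \morph{B_2}{\Theta}. Hence $F(L) = 0$,
contradicting \eqref{eq:Lfull}.

In case (b), every element of $L$ has source $c$. So $L \cong L' *
R_{\{c\}}$, where $L'$ is the same set regarded as a \morph{B_2}{B_3}.
By \eqref{eq:Lfull}, $F(R_{\{c\}})$ is full. Since $R_{\{c\}}$ splits,
Lemma~\ref{lem:retract} shows that $\Oo_3$ is Morita equivalent to a
quotient of $C^*(\Theta)$. The only simple quotient of $C^*(\Theta)$ is
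$\Kk(\ell^2)$, so this too is a contradiction.
\end{proof}

\begin{rmk}
In particular, for $k \ge 1$ there is no such functor on $\Mm_k$,
whatever algebras one assigns to the $k$-graphs that are not finitely
aligned. For $k = 0$ we have $\Mad_0 = \Mm_0$.
\end{rmk}

\section{Cuntz-Pimsner algebras}\label{sec:CP}

The Cuntz-Pimsner description of a skew graph algebra survives even when
admissibility fails, provided that we impose on the coefficient algebra
only those relations which the endomorphs respect. We treat any number
of new colours at once. This covers every finitely aligned
$\Gamma$-bundle in the sense of \cite[Section~5]{KPS}.

\begin{ntn}\label{ntn:Sigma}
Let $\Sigma$ be a $(k+l)$-graph with $l \ge 1$. For $n \in \NN^l$, let
$\Sigma_n = d^{-1}(\NN^k \times \{n\})$ and $X_n = \Sigma^{(0,n)}$. Then
$\Lambda = \Sigma_0$ is a $k$-graph. Each $X_n$ is a $\Lambda$ endomorph
in which $x\gamma = \lambda y$ has its literal meaning in $\Sigma$, and
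$X_m * X_n \cong X_{m+n}$. When $l = 1$, $\Sigma$ is the endomorph skew
graph $\Lambda \times_{X_1} \NN$, and every endomorph arises in this way
\cite[Examples~5.11]{KPS}.
\end{ntn}

\begin{lem}\label{lem:Sigma}
With the notation above:
\begin{enumerate}
\item a set $E \subset v\Lambda$ is exhaustive in $\Sigma$ if and only
if $\phi_x^{-1}(E)$ is exhaustive in $\Lambda$ for all $n \in \NN^l$ and
$x \in vX_n$;
\item if $\Sigma$ is finitely aligned, then so are $\Lambda$ and each
$X_n$; and
\item if $l = 1$ and $\Lambda$ and $X_1$ are finitely aligned, then so
is $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
Every path in $\Sigma$ is uniquely of the form $x\mu$ with $x$ in some
$X_n$ and $\mu \in \Lambda$. For $\lambda \in \Lambda$, an element of
$\MCE_\Sigma(\lambda, x\mu)$ has the form $x\tau$, where $\tau \in
\mu\Lambda$ has degree $d(\lambda) \vee d(\mu)$. Such a path extends
$\lambda$ exactly when $\phi_x(\tau(0,d(\lambda))) = \lambda$. So
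\[
\MCE_\Sigma(\lambda, x\mu) = \bigsqcup_{\gamma \in \phi_x^{-1}(\lambda)} x\MCE_\Lambda(\gamma,\mu).
\]
This gives (1), and taking $\mu = s(x)$ gives (2). For (3), each $X_n$
is finitely aligned, being a power of $X_1$. Suppose that $\sigma \in
\Sigma_m$ and $\sigma' \in \Sigma_n$ have a common extension, where $m
\le n$. They then have the same initial segment of degree $(0,m)$.
Cancelling it reduces $\MCE(\sigma,\sigma')$ to the displayed set, which
is finite.
\end{proof}

\begin{thm}\label{thm:CP}
Let $\Sigma$ be a finitely aligned $(k+l)$-graph, and let $\Lambda$ and
$X_n$ be as in Notation~\ref{ntn:Sigma}. Let $\Ee$ consist of those $E
\in \FE(\Lambda)$ such that $\phi_x^{-1}(E)$ is exhaustive for all $n
\in \NN^l$ and $x \in r(E)X_n$. Put $A = C^*(\Lambda;\Ee)$ and $\Hh_n =
X_n \cdot A$.
\begin{enumerate}
\item The inclusion $\Lambda \subset \Sigma$ induces an embedding $A \to
C^*(\Sigma)$.
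\item With left actions given by \eqref{eq:T}, the $\Hh_n$ form a
compactly aligned product system $\Hh$ over $\NN^l$, and $C^*(\Sigma)
\cong \NO_\Hh$. If $l = 1$, then $C^*(\Sigma) \cong \Oo_{\Hh_1}$.
\item The following are equivalent: $X_{e_1},\dots,X_{e_l}$ are
admissible; $\Ee = \FE(\Lambda)$; and $\Lambda \subset \Sigma$ induces a
homomorphism $C^*(\Lambda) \to C^*(\Sigma)$.
\end{enumerate}
In particular, $C^*(\Lambda \times_X \NN) \cong \Oo_{\Hh(X)}$ for every
admissible endomorph $X$ of a finitely aligned $k$-graph $\Lambda$.
\end{thm}
\begin{proof}
The elements $\{s_\lambda : \lambda \in \Lambda\}$ of $C^*(\Sigma)$ form
a Toeplitz $\Lambda$-family with nonzero vertex projections, and the
gauge action $\kappa$ of $\TT^{k+l}$ preserves the algebra they
generate. By \eqref{eq:gap} and Lemma~\ref{lem:Sigma}(1), a set $E \in
\FE(\Lambda)$ satisfies $\Delta_s(E) = 0$ exactly when $E \in \Ee$.
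Theorem~\ref{thm:giut} now gives (1). Statement (3) follows as well,
since $\Ee = \FE(\Lambda)$ says that every $X_n$ is admissible, and
admissibility passes to fibred products.

For (2), regard $A$ as a subalgebra of $C^*(\Sigma)$. For $x,y \in X_n$
we have $s_x^*s_y = \delta_{x,y}s_{s(x)}$. So $V_x(a) \mapsto s_xa$
identifies $\Hh_n$ with the subspace
\[
\clsp\{s_xa : x \in X_n,\ a \in A\} = \clsp\{s_\sigma s_\mu^* : \sigma \in \Sigma_n,\ \mu \in \Lambda\}
\]
of $C^*(\Sigma)$, with inner product $\xi^*\eta$. By \eqref{eq:TCK},
$A\Hh_n \subset \Hh_n$, and left multiplication by $s_\lambda$ satisfies
\eqref{eq:T}. It follows that $\clsp\,\Hh_m\Hh_n = \Hh_{m+n}$. Thus
$\Hh$ is a product system, and its inclusion in $C^*(\Sigma)$ is an
injective representation which generates $C^*(\Sigma)$.

This representation identifies $\Kk(\Hh_n)$ with $K_n = \clsp\{s_\sigma
s_\tau^* : \sigma,\tau \in \Sigma_n\}$. For $p \ge n$, the canonical
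action of $\Kk(\Hh_n)$ on $\Hh_p$ is left multiplication. By
\eqref{eq:TCK}, $K_mK_n \subset K_{m \vee n}$. Hence $\Hh$ is compactly
aligned and the representation is Nica covariant. Using the last $l$
coordinates of $\kappa$, we obtain from Theorem~\ref{thm:couniversal} a
surjection $\rho : C^*(\Sigma) \to \NO_\Hh$ which restricts to $j$ on
$\Hh$. In particular, $\rho(s_v) \ne 0$ for every vertex $v$.

For $z \in \TT^{k+l}$, the automorphism $\kappa_z$ preserves $A$ and
each $\Hh_n$. It is therefore an automorphism of the product system,
covering the automorphism $\kappa_z|_A$ of its coefficient algebra. So
it induces an automorphism $\kappa'_z$ of $\NO_\Hh$, and $\kappa'_z
\circ \rho = \rho \circ \kappa_z$. Theorem~\ref{thm:giut}, applied to
$\Sigma$, shows that $\rho$ is injective.

The last assertion follows from (2), (3) and Lemma~\ref{lem:Sigma}(3).
\end{proof}

In \cite{KPS}, $\Hh(X)$ is first defined as a corner in the algebra of
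the linking graph of $X$. We can now say exactly when that definition
makes sense.

\begin{cor}\label{cor:linking}
Let $X$ be a \morph{\Lambda}{\Gamma} between finitely aligned
$k$-graphs, with linking graph $\Sigma$. Then $\Sigma$ is finitely
aligned if and only if $X$ is. In that case, $\Lambda \subset \Sigma$
induces a homomorphism $C^*(\Lambda) \to C^*(\Sigma)$ if and only if $X$
is admissible, and then
\[
\Hh(X) \cong P_\Lambda C^*(\Sigma)P_\Gamma,
\]
where $P_\Lambda$ and $P_\Gamma$ are the strict sums of the vertex
projections of $\Lambda$ and of $\Gamma$.
\end{cor}
\begin{proof}
The linking graph is the skew graph of $X$ regarded as an endomorph of
$\Lambda \sqcup \Gamma$, and $X_n = \emptyset$ for $n \ge 2$. No element
of $X$ has range in $\Gamma^0$, so $\FE(\Gamma) \subset \Ee$. The two
equivalences now follow from Lemma~\ref{lem:Sigma} and
Theorem~\ref{thm:CP}. A path with range in $\Gamma^0$ lies in $\Gamma$,
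so $P_\Lambda C^*(\Sigma)P_\Gamma = \clsp\{s_xs_\alpha s_\beta^* : x \in
X,\ \alpha,\beta \in \Gamma\}$. This is the copy of $\Hh(X)$ found in
the proof of Theorem~\ref{thm:CP}.
\end{proof}

\begin{rmk}
It is suggested in \cite[Remark~6.5]{KPS} that finite alignment of the
linking graph is enough to make this corner a
$C^*(\Lambda)$--$C^*(\Gamma)$ correspondence.
Examples~\ref{egs}(\ref{it:bad}) shows that admissibility is needed too.
Its linking graph is the basic $2$-graph which is not locally convex
(see \cite{RSY1}). Fletcher \cite{Fle0, Fle} observed that in the
absence of local convexity $C^*(\Sigma)$ need not contain a copy of
$C^*(\Lambda)$.

If $\Sigma = \Lambda \times_X \NN$ is finitely aligned and locally
convex, then $X$ satisfies \eqref{eq:halfconvex}, and
Theorem~\ref{thm:CP} recovers \cite[Theorem~4.16]{Fle}. Even the
admissible case of our theorem is more general: the linking graph of
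Examples~\ref{egs}(\ref{it:notconvex}) is not locally convex, because $v
\in r(X)$ while $u_2 \notin r(X)$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{AM} S. Albandik and R. Meyer, \emph{Colimits in the
correspondence bicategory}, arXiv:1502.07771.

\bibitem{AKM} C. Antunes, J. Ko and R. Meyer, \emph{The bicategory of
groupoid correspondences}, arXiv:2111.10869.

\bibitem{BHRS} T. Bates, J. H. Hong, I. Raeburn and W. Szyma\'nski,
\emph{The ideal structure of the $C^*$-algebras of infinite graphs},
Illinois J. Math. \textbf{46} (2002), 1159--1176.

\bibitem{CLSV} T. M. Carlsen, N. S. Larsen, A. Sims and S. T.
Vittadello, \emph{Co-universal algebras associated to product systems,
and gauge-invariant uniqueness theorems}, Proc. London Math. Soc.
\textbf{103} (2011), 563--600.

\bibitem{CDH} G. G. de Castro, F. D'Andrea and P. M. Hajac,
\emph{Relation morphisms of directed graphs}, arXiv:2503.23343.

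\bibitem{DEKQ} V. Deaconu, M. Ery\"uzl\"u Paulovicks, S. Kaliszewski and
J. Quigg, \emph{$k$-graph algebras are iterated Cuntz-Pimsner algebras
-- from the bottom up}, arXiv:2603.20923.

\bibitem{DKPS} V. Deaconu, A. Kumjian, D. Pask and A. Sims, \emph{Graphs
of $C^*$-correspondences and Fell bundles}, arXiv:0901.0032.

\bibitem{EKQR} S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn,
\emph{A categorical approach to imprimitivity theorems for
$C^*$-dynamical systems}, Mem. Amer. Math. Soc. \textbf{180} (2006),
no.~850.

\bibitem{Ery} M. Ery\"uzl\"u, \emph{Passing $C^*$-correspondence
relations to the Cuntz-Pimsner algebras}, arXiv:2107.10486.

\bibitem{Fle0} J. Fletcher, \emph{Iterating the Cuntz-Nica-Pimsner
construction for compactly aligned product systems}, arXiv:1706.08626.

\bibitem{Fle} J. Fletcher, \emph{Higher-rank graph algebras are iterated
Cuntz-Pimsner algebras}, M\"unster J. Math. \textbf{12} (2019);
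arXiv:1711.01698.

\bibitem{Kat} T. Katsura, \emph{Ideal structure of $C^*$-algebras
associated with $C^*$-correspondences}, Pacific J. Math. \textbf{230}
(2007), 107--145.

\bibitem{KP} A. Kumjian and D. Pask, \emph{Higher rank graph
$C^*$-algebras}, New York J. Math. \textbf{6} (2000), 1--20.

\bibitem{KPS} A. Kumjian, D. Pask and A. Sims, \emph{Generalised
morphisms of $k$-graphs: $k$-morphs}, Trans. Amer. Math. Soc.
\textbf{363} (2011), 2599--2626; arXiv:0712.1072.

\bibitem{MS} R. Meyer and C. F. Sehnem, \emph{A bicategorical
interpretation for relative Cuntz-Pimsner algebras}, arXiv:1708.03471.

\bibitem{RSY1} I. Raeburn, A. Sims and T. Yeend, \emph{Higher-rank
graphs and their $C^*$-algebras}, Proc. Edinb. Math. Soc. \textbf{46}
(2003), 99--115.

\bibitem{RSY2} I. Raeburn, A. Sims and T. Yeend, \emph{The
$C^*$-algebras of finitely aligned higher-rank graphs}, J. Funct. Anal.
\textbf{213} (2004), 206--240.

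\bibitem{Seh} C. F. Sehnem, \emph{Fell bundles over quasi-lattice
ordered groups and $C^*$-algebras of compactly aligned product systems},
arXiv:2001.00998.

\bibitem{Sims} A. Sims, \emph{Relative Cuntz-Krieger algebras of
finitely aligned higher-rank graphs}, Indiana Univ. Math. J. \textbf{55}
(2006), 849--868.

\bibitem{SY} A. Sims and T. Yeend, \emph{$C^*$-algebras associated to
product systems of Hilbert bimodules}, J. Operator Theory \textbf{64}
(2010), 349--376.

\end{thebibliography}

\end{document}
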